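\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}[theorem]{}

\newcommand{\ba}{\backslash}

\begin{document}

\title[Short proofs for $N$-connectivity]{Short proofs for minor-based matroid connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a matroid $N$, call two elements of a matroid related if some $N$-minor
contains both. Gershkoff and Oxley proved that this relation is always
transitive exactly when $N$ is $U_{1,2}$ or $M(\mathcal{W}_2)$. They also
proved that the associated notion of connectivity obeys Tutte's
deletion-contraction theorem only when $N$ is $U_{1,2}$, $U_{0,2}$, or
$U_{2,2}$. This paper gives short proofs of both theorems. For transitivity,
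one construction shows that $N$ has at most one non-trivial parallel class, and
a count of series pairs then identifies $N$. Neither proof needs to treat
connected and disconnected $N$ separately.
\end{abstract}

\maketitle

\section{Introduction}

For matroid notation, we refer to Oxley \cite{oxl}. Throughout, $N$ is a
matroid with at least two elements. A minor {\it uses} a set if its ground set
contains that set. Following Gershkoff and Oxley \cite{go}, we call a matroid
with at least two elements {\it $N$-connected} when each pair of its elements
is used by some $N$-minor. Ordinary connectivity is the case $N=U_{1,2}$. The
two main theorems of \cite{go} determine how far two familiar features of this
case extend. The first concerns the removal of an element.

\begin{theorem}\label{removal}
Suppose that, whenever $M$ is $N$-connected, $|E(M)|>|E(N)|$, and $e\in E(M)$,
at least one of $M\ba e$ and $M/e$ is $N$-connected. Then $N$ is isomorphic to
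$U_{1,2}$, $U_{0,2}$, or $U_{2,2}$.
\end{theorem}

The second concerns the existence of components. The matroid $N$ has the
{\it transitivity property} if, for distinct elements $e$, $f$, and $g$ of any
matroid, the existence of $N$-minors using $\{e,f\}$ and $\{f,g\}$ forces that
of an $N$-minor using $\{e,g\}$. The rank-$2$ wheel $M(\mathcal{W}_2)$ is the
self-dual matroid formed from $U_{2,3}$ by adding one parallel element.

\begin{theorem}\label{trans}
The matroid $N$ has the transitivity property if and only if it is isomorphic
to $U_{1,2}$ or $M(\mathcal{W}_2)$.
\end{theorem}

The two lists have just one member in common.

\begin{corollary}
If $N$ satisfies the hypothesis of Theorem~\ref{removal} and has the
transitivity property, then $N\cong U_{1,2}$.
\end{corollary}

Our purpose is to simplify the proofs in \cite{go}, which are the only earlier
proofs that we know. There, Theorem~\ref{trans} is obtained by analyzing a
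largest component of $N$ through repeated series and parallel extensions and an
extremal fan. Three more constructions then eliminate the other components. We
use no fans and make no comparison of component sizes. After excluding loops
and coloops, we show directly that $N$ has at most one non-trivial parallel
class. This implies that doubling {\it any} element of the simplification of
$N$ gives $N$ again, and the theorem reduces to the equation $m(k-2)=k$.

The proof of Theorem~\ref{removal} in \cite{go} has separate constructions for
simple connected matroids, non-uniform connected matroids, and disconnected
matroids with a non-trivial component. It also relies on the characterization
of $M(\mathcal{W}_2)$-connected matroids. We replace all of this by one
parallel-connection argument. For completeness, we also prove the following
result of \cite{go}, whose original proof is already short. Two elements are
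{\it clones} if transposing them is an automorphism.

\begin{theorem}\label{clones}
A matroid with at least two elements is $U_{0,1}\oplus U_{1,1}$-connected
exactly when no two distinct elements are clones.
\end{theorem}

Section~\ref{prelim} collects the standard facts that we need.
Section~\ref{small} verifies that $M(\mathcal{W}_2)$ has the transitivity
property and proves Theorem~\ref{clones}. Theorems~\ref{removal}
and~\ref{trans} are proved in Sections~\ref{delcon} and~\ref{transitivity}.
No result of \cite{go} is assumed, and the ideas taken from that paper are
identified where they appear.

\section{Preliminaries}\label{prelim}

Every minor $M'$ of a matroid $M$ can be written as $M/I\ba D$ with $I$
independent and $D$ coindependent \cite[Lemma~3.3.2]{oxl}. In that case,
$|I|=r(M)-r(M')$.

For $F\subseteq E(M)$, to add an element $w$ {\it freely on $F$} is to form the
principal extension \cite[Section~7.2]{oxl} in which
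\[
r(X\cup w)=\min\{r(X)+1,\ r(X\cup F)\}\qquad\text{for all }X\subseteq E(M).
\]
We use two consequences of this formula.
\begin{enumerate}[label=(P\arabic*)]
\item A subset of $E(M)$ spans $w$ if and only if it spans $F$.
\item When several elements are added freely on subsets of $E(M)$, the result
does not depend on the order in which they are added.
\end{enumerate}
For (P2), it suffices to note that if $w_1$ and $w_2$ are added on $F_1$ and
$F_2$, then, in either order, the rank of $X\cup\{w_1,w_2\}$ is the least of
$r(X)+2$, $r(X\cup F_1)+1$, $r(X\cup F_2)+1$, and $r(X\cup F_1\cup F_2)$.

Next take connected matroids, each with at least two elements, whose ground
sets pairwise meet in $\{p\}$. We call them the {\it petals} of their parallel
connection $Q$ across $p$; see \cite[Section~7.1]{oxl}. The matroid $Q$ is
connected, each petal is a restriction of $Q$, and each circuit of $Q$ lies in
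the union of at most two petals. Deleting or contracting an element other than
$p$ amounts to performing that operation in its petal.

Tutte \cite{tutte} proved that $M\ba e$ or $M/e$ is connected for each element
$e$ of a connected matroid $M$. Brylawski \cite{bry} and Seymour \cite{sey}
obtained the following extension, whose brief proof we recall.

\begin{lemma}\label{keep}
If $W$ is a connected minor of a connected matroid $M$ and $e\in E(M)-E(W)$,
then $M\ba e$ or $M/e$ is connected and has $W$ as a minor.
\end{lemma}

\begin{proof}
By duality, let $W$ be a minor of $M\ba e$. We may assume that $M\ba e$ is
disconnected, so $M/e$ is connected. Now $W$ is a minor of $M|X$ for some
component $X$ of $M\ba e$. If $X$ spanned $e$, then $X\cup e$ would be a proper
separator of $M$. Hence $(M/e)|X=M|X$, and $W$ is a minor of $M/e$.
\end{proof}

\section{Two small matroids}\label{small}

The next result was deduced in \cite{go} from an inductive characterization of
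$M(\mathcal{W}_2)$-connectivity. We instead use the reduction to single-element
extensions that is familiar from the study of roundedness \cite{sey}.

\begin{proposition}\label{wheel}
The matroid $M(\mathcal{W}_2)$ has the transitivity property.
\end{proposition}

\begin{proof}
Suppose $M$ has an $M(\mathcal{W}_2)$-minor $W$ using $\{e,f\}$ and another
using $\{f,g\}$. Both are minors of one component, so we may assume that $M$ is
connected, and also that $g\notin E(W)$. By Lemma~\ref{keep}, $M$ has a
connected minor $M'$ on $E(W)\cup g$ that has $W$ as a minor. By duality,
assume $M'\ba g=W$. Then $M'$ is loopless of rank two. Let $\{a_1,a_2\}$,
$\{b\}$, and $\{c\}$ be the parallel classes of $W$. If $g$ is parallel to an
element of $W$, then deleting either $a_1$ or $a_2$ from $M'$ gives a copy of
$M(\mathcal{W}_2)$. If not, then deleting either $b$ or $c$ does so. In each
case, one of the two deletions retains $\{e,g\}$.
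\end{proof}

\begin{proof}[Proof of Theorem~\ref{clones}]
The minors of $M$ on a pair $\{x,y\}$ are the matroids $(M/Z)|\{x,y\}$ with
$Z\subseteq E(M)-\{x,y\}$. Such a minor consists of a loop and a coloop
precisely when $r(Z\cup x)\neq r(Z\cup y)$. There is a set $Z$ for which this
holds if and only if transposing $x$ and $y$ changes the rank function of $M$.
\end{proof}

\section{Deletion and contraction}\label{delcon}

Parallel connections of copies of a matroid, and of the components of $N$, both
occur in \cite[Section~6]{go}. We combine them so that a single test applies to
every $N$ with a {\it non-trivial} component, that is, a component with more
than one element. The two examples that end the proof are adapted from the same
source.

\begin{proof}[Proof of Theorem~\ref{removal}]
Let $n=|E(N)|$. The hypothesis holds for $N^*$ as well as for $N$. Applying it
to the elements outside a set $X$, one at a time, gives the following.

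\begin{sublemma}\label{anyset}
If $M$ is $N$-connected, then every $n$-element subset $X$ of $E(M)$ is the
ground set of an $N$-minor of $M$.
\end{sublemma}

Let $N_1,N_2,\ldots,N_t$ be the components of $N$, and suppose first that one
of them is non-trivial. Take $n$ copies of each non-trivial component, and let
$Q$ be a parallel connection of all these copies across one basepoint $p$.

An element $e\neq p$ can take the place of $p$ in any petal not containing $e$.
Indeed, choose a circuit $C$ through $\{e,p\}$ in the petal containing $e$.
Contracting $C-\{e,p\}$ makes $e$ parallel to $p$ and leaves the other petals
unchanged. It follows that
\begin{enumerate}[label=(\roman*)]
\item every pair of elements of $Q$ is used by an $N_i$-minor for some $i$; and
\item every element of $Q$ is used by an $N_i$-minor for each $i$.
\end{enumerate}
When $N_i$ is a loop or a coloop, (ii) holds because $Q$ has neither loops nor
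coloops.

Let $M$ be the direct sum of $t$ copies of $Q$. We can form an $N$-minor of $M$
by assigning $N_1,N_2,\ldots,N_t$ to the summands in any order and taking the
assigned minor in each. By (i), such a minor can be made to use any two
elements of one summand. By (ii), it can be made to use any two elements of
different summands. Thus $M$ is $N$-connected.

In one summand, choose a set $X$ of $n$ elements other than $p$, all from
different petals. By \ref{anyset}, $Q$ has an $N$-minor on $X$. Each circuit of
this minor is contained in a circuit of $Q$, and so has at most two elements.
Therefore every non-trivial component of $N$ has rank one. Hence $Q$ is a
uniform matroid of rank one. As $N$ is isomorphic to a minor of $Q$ and has a
non-trivial component, $N\cong U_{1,n}$. The same argument gives
$N^*\cong U_{1,n}$, so $N\cong U_{1,2}$.

We are left with the case in which $N$ consists of loops and coloops. If
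$n\geq 3$, then, up to duality, $N=U_{2,2}\oplus N'$ with $N'$ non-empty. The
matroid $U_{2,3}\oplus N'$ is $N$-connected, since deleting any element of its
triangle gives a copy of $N$. But deleting or contracting an element of $N'$
leaves an $n$-element matroid with a triangle, contrary to \ref{anyset}.

Thus $n=2$, and it remains to exclude $N=U_{0,1}\oplus U_{1,1}$. For any two
edges of $K_4$, some triangle contains the first but not the second.
Contracting the other two edges of this triangle makes only the first a loop.
Hence $M(K_4)$ is $N$-connected. However, $M(K_4)\ba e$ has a series pair and
$M(K_4)/e$ has a parallel pair. These are pairs of clones, so, by
Theorem~\ref{clones}, neither matroid is $N$-connected.
\end{proof}

\section{Transitivity}\label{transitivity}

The main step in this section is \ref{oneclass}. Gershkoff and Oxley end their
proof with lifts in which either of two elements can be contracted to produce
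an $N$-minor. Their lifts are built for particular pairs of components with at
most four elements each. We build such a lift for an arbitrary loopless matroid
with a parallel pair, and this makes their analysis of a largest component
unnecessary. In essence, it consists of two free cones, in the sense of Bonin
and Long \cite{bl}, with their common base deleted. The device of doubling an
element and then applying transitivity, used in \ref{double}, is taken from
\cite[Section~6]{go}.

\begin{proof}[Proof of Theorem~\ref{trans}]
Two elements are used by a $U_{1,2}$-minor exactly when they lie in the same
component, so $U_{1,2}$ has the transitivity property. By
Proposition~\ref{wheel}, so does $M(\mathcal{W}_2)$.

Conversely, let $N$ have the transitivity property, and write $E=E(N)$. Then
$N^*$ also has the property. We shall use it in the following form: if two
$N$-minors of a matroid share an element, the first using $x$ and the second
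using $y$, then some $N$-minor uses $\{x,y\}$.

\begin{sublemma}\label{noloops}
$N$ has neither loops nor coloops.
\end{sublemma}

Let $C$ be the set of coloops of $N$, and suppose $y\in C$. Form $M$ by adding
$x$ freely on $F=(E-C)\cup y$. As $E-y$ does not span $F$, the element $x$ is a
coloop of $M\ba y$. Thus $M\ba y\cong N=M\ba x$. These two minors share $E-y$,
so some $N$-minor uses $\{x,y\}$. Since $r(M)=r(N)$, it is $M\ba w$ for an
element $w$ that is not a coloop of $M$. The members of $C-y$ are coloops of
$M$, so $w\in E-C$. Hence $F-w$ spans $F$. By (P1), adding $x$ to any basis of
$F-w$ gives a circuit, so no element of $(F-w)\cup x$ is a coloop of $M\ba w$.
Thus $M\ba w$ has only $|C|-1$ coloops; a contradiction. Duality now gives
\ref{noloops}.

\begin{sublemma}\label{oneclass}
$N$ has at most one parallel class with more than one element.
\end{sublemma}

We may assume that $N$ has a $2$-circuit $\{u,z\}$. Add a coloop $x$ to $N$,
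and then add $y$ freely on $\{x,z\}$. Now $\{x,y,z\}$ is a triangle, and $E$
spans neither $x$ nor $y$. Define elements $e'$ and $e''$, for each $e$ in $E$,
as follows.
\begin{enumerate}[label=(\roman*)]
\item Put $z'=y$ and $z''=x$.
\item Let $u'=u''$ be one new element, added freely on $\{x,y\}$.
\item For each $e$ in $E-\{u,z\}$, add a new element $e'$ freely on $\{x,e\}$,
and a new element $e''$ freely on $\{y,e\}$.
\end{enumerate}
Call the resulting matroid $L$. Let $E'=\{e':e\in E\}$ and
$E''=\{e'':e\in E\}$, and set $M=L\ba E=L|(E'\cup E'')$.

Each $w$ in $E(M)-\{x,y\}$ was added freely on a set $F_w$ of rank two. By
(P2), we may regard $w$ as the last element added. Then (P1) shows that $w$ is
in no circuit of $L$ of size less than three, and that every triangle
containing $w$ lies on the line spanned by $F_w$. Since $\{x,y\}$ is
independent, $M$ is simple. Moreover, the $2$-circuits of $M/w$ come from the
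triangles of $M$ containing $w$, so they all lie in one parallel class of
$M/w$.

For every $e$ in $E$, both $\{x,e,e'\}$ and $\{y,e,e''\}$ are triangles of $L$.
For $e\in\{u,z\}$, this holds because $u$, $z$, and $u'$ lie on the line
through $x$ and $y$. Hence $e'$ is parallel to $e$ in $L/x$, and $e''$ is
parallel to $e$ in $L/y$. As $E$ spans neither $x$ nor $y$, we obtain
\[
(M/x)|E'\cong (L/x)|E=N
\qquad\text{and}\qquad
(M/y)|E''\cong (L/y)|E=N.
\]
In particular, $r(M)=r(L)=r(N)+1$. The first of these $N$-minors of $M$ uses
$\{y,u'\}$, and the second uses $\{u',x\}$. Thus some $N$-minor of $M$ uses
$\{x,y\}$. By its rank, this minor is a restriction of $M/w$ for some
$w\notin\{x,y\}$. All its $2$-circuits therefore lie in one parallel class,
which proves \ref{oneclass}.

For a non-loop element $e$ of a matroid $K$, let $K_e$ be obtained by adding an
element $\bar e$ in parallel with $e$. From now on, assume that
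$N\not\cong U_{1,2}$.

\begin{sublemma}\label{double}
$N$ has exactly one $2$-circuit. Its simplification $K$ has rank at least two,
and $K_e\cong N$ for every $e$ in $E(K)$.
\end{sublemma}

Take $e$ in $E$. The $N$-minors $N_e\ba e$ and $N_e\ba\bar e$ share $E-e$, so
\[
N_e\ba g\cong N\qquad\text{for some }g\in E-e.
\]
This minor has $\{e,\bar e\}$ as a circuit. Hence $N$ has a $2$-circuit and,
dually, a $2$-cocircuit. The only loopless rank-one matroid with a
$2$-cocircuit is $U_{1,2}$, so $r(N)\geq 2$.

By \ref{oneclass}, $N$ has a unique parallel class $P$ with $|P|\geq 2$, and
$E-P$ is non-empty. For any $e$ in $E-P$, choose $g$ as above. Then
$\{e,\bar e\}$ and $P-g$ are different parallel classes of $N_e\ba g$, so
\ref{oneclass} forces $g\in P$ and $|P|=2$. Consequently
$K_e\cong N_e\ba g\cong N$. If, instead, $e$ is the element of $K$ that
represents $P$, then $K_e\cong N$ since $|P|=2$. This proves \ref{double}.

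Applying \ref{double} to $N^*$ shows that $N$ has exactly one $2$-cocircuit.
Also $K$ has no coloops, for a coloop $c$ of $K$ would be a coloop of
$K_e\cong N$ for any $e\neq c$. The cocircuits of $K_e$ arise from those of $K$
by adjoining $\bar e$ to each one that contains $e$. Hence the $2$-cocircuits
of $K_e$ are the $2$-cocircuits of $K$ that avoid $e$. We deduce that each
element of $K$ is avoided by exactly one $2$-cocircuit of $K$.

Let $K$ have $k$ elements and $m$ cocircuits of size two. Counting the pairs
consisting of such a cocircuit and an element outside it, we get
\[
m(k-2)=k.
\]
Thus $(k,m)$ is $(3,3)$ or $(4,2)$. The simple matroids on three or four
elements that have no coloops are $U_{2,3}$, $U_{2,4}$, and $U_{3,4}$, for
which $m$ is $3$, $0$, and $6$, respectively. Therefore $K\cong U_{2,3}$, and
$N\cong M(\mathcal{W}_2)$.
\end{proof}

\end{document}
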